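# Polynomial-size rendezvous codes and the critical exponent of symmetric rendezvous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dani, Hayes, Moore and Russell showed that symmetric rendezvous on $n$ locations has a phase transition at time $4n$. The optimal failure probability is $O(1/\log n)$ at time $4n$ and at least $\Omega(\delta^4)-o(1)$ at time $(4-\delta)n$. They asked whether there are rendezvous codes of linear length and polynomial size. We construct such codes of length $(9/2+\varepsilon)n$. We deduce that the optimal failure probability at time $\alpha n$ is $n^{-\Theta(1)}$ for every fixed $\alpha>9/2$. Lowering the constant $9/2$ for codes would settle an open problem on Ruzsa–Szemerédi graphs. We also prove that the optimal failure probability is $n^{-\Omega(1/\log\log n)}$ at time $(4+\varepsilon)n$, is $O(1/\log^2 n)$ at time $4n$, and is $\Theta(\delta^2)$ at time $(4-\delta)n$ for all $\delta\ge1/\log n$.

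## 1. Introduction

A *schedule* of length $T$ is a sequence in $[n]^T$, and a *symmetric strategy* is a distribution on schedules. Two players draw schedules $x,y$ independently from this distribution. Their labelings of the $n$ locations differ by an independent uniform permutation $\pi$. They meet at step $t$ if $x_t=\pi(y_t)$.

Let $F_n(T)$ be the minimum, over symmetric strategies, of the probability of not meeting within $\lfloor T\rfloor$ steps.

Following [DHMR], a *rendezvous code* is a set of schedules of equal length with the following property. For every ordered pair of distinct members $x,y$, there are $n$ steps at which $x$ visits every label once while $y$ stays at one label. Distinct members of a code always meet. So a code of size $s$ and length at most $T$ gives $F_n(T)\le1/s$.

### Previous results

Dani, Hayes, Moore and Russell [DHMR] proved
$$F_n(4n)=O(1/\log n),\qquad F_n((4-\delta)n)\ge\frac{e^{-4+\delta/2}}{4096}\,\delta^4-o(1).$$
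Concatenating their code gives failure probability $O((\log n)^{-j})$ at time $4jn$. It reaches polynomially small failure probability only at time of order $n\log n/\log\log n$. They asked how fast the failure probability can decay beyond $4n$, and whether codes of length $O(n)$ can have polynomial size.

To my knowledge, these are the best previous bounds near and above the threshold. Later work concerns a different objective, the expected meeting time. In particular, the Anderson–Weber strategy [AW] was recently shown not to be asymptotically optimal for that objective [CFK, Du].

### New results

Throughout, $c$ and $C$ denote positive absolute constants.

**Theorem 1.** For every $\varepsilon\in(0,1]$ and all sufficiently large $n$, there are rendezvous codes

- **(a)** of length at most $(9/2+\varepsilon)n$ and size at least $n^{c\varepsilon^2/\log(2/\varepsilon)}$;
- **(b)** of length at most $(4+\varepsilon)n$ and size at least $n^{c\varepsilon^2/\log\log n}$.

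Part (a) answers the question of [DHMR] on polynomial-size codes. No strategy achieves faster than polynomial decay in linear time.

**Theorem 2.** For fixed $\alpha\ge4$ and large $n$, we have $F_n(\alpha n)\ge n^{-11\alpha^2}$. Hence $F_n(\alpha n)=n^{-\Theta(1)}$ for every fixed $\alpha>9/2$. For fixed $\alpha\ge5$ and large $n$, the largest code of length at most $\alpha n$ has size between $n^{c\alpha}$ and $n^{2\alpha}$.

The next theorem improves both halves of the phase transition and shows that its critical exponent is exactly $2$.

**Theorem 3.** Let $T=(4-\delta)n$ be a positive integer, with $\delta\ge0$. Uniformly in $\delta$,
$$F_n(T)\le\left(\frac\delta4+\frac{1+o(1)}{\log_2n}\right)^2.$$
If $\delta\ge C/n$, then $F_n(T)\ge c\delta^2$. In particular, $F_n(4n)=O(1/\log^2n)$, and $F_n(T)=\Theta(\delta^2)$ uniformly for $\delta\ge1/\log n$.

An *$(m,t)$-Ruzsa–Szemerédi graph* is a graph whose edges are partitioned into $t$ induced matchings of size $m$. It is an open problem whether an $N$-vertex graph can have $m=\Omega(N)$ and $t=N^{\Omega(1)}$ [CF, §6.2]. The best known constructions give $t=N^{\Omega(1/\log\log N)}$ [FLN+, GKK]; see also [FHS]. Polynomial-size codes with a length constant below $9/2$ would solve this problem.

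**Theorem 4.** Let $0<\varepsilon\le1/2$ and $n,s\ge40/\varepsilon$. A code of size $s$ and length at most $(9/2-\varepsilon)n$ yields an $(m,t)$-Ruzsa–Szemerédi graph on at most $9n$ vertices with $m\ge\varepsilon n/20$ and $t\ge\varepsilon s/20$.

In summary, the bounds on $F_n$ compare as follows.

| Deadline | [DHMR] | This paper |
|---|---|---|
| $(4-\delta)n$ | at least $\Omega(\delta^4)-o(1)$ | $\Theta(\delta^2)$ for $\delta\ge 1/\log n$ |
| $4n$ | $O(1/\log n)$ | $O(1/\log^2n)$ |
| $\alpha n$, $4<\alpha\le 9/2$ | $O(1/\log n)$ | $n^{-\Omega(1/\log\log n)}$ |
| $\alpha n$, $\alpha>9/2$ | $O((\log n)^{-\lfloor\alpha/4\rfloor})$ | $n^{-\Theta(1)}$ |

**Sources of ideas.** Theorem 1(b) adapts the construction of [FLN+, GKK]; what is new there is the link to rendezvous. Theorem 1(a) removes the $\log\log n$ loss by a new construction. It uses an example of Puccetti, Rigo, Wang and Wang [PRWW] of two random triples with equal marginals and different constant sums. From [DHMR] we take the cube pairing in Section 6, concatenation, the split into frequent and rare labels, and binning by the amount of waiting. All proofs are given in full.

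## 2. From couplings to codes

**Lemma 5.** Let $\Omega_0,\dots,\Omega_{r-1}$ be disjoint finite sets with probability measures $\mu_0,\dots,\mu_{r-1}$. Suppose that for each $u$ in a finite set $\mathcal U$ we have a set $W_u\subseteq\bigcup_i\Omega_i$ and a random tuple $(\omega_0,\dots,\omega_{r-1})$ with $\omega_i\sim\mu_i$. Suppose the tuple of $u$ satisfies:

1. For each $v\in\mathcal U\setminus\{u\}$, with probability one some $\omega_i$ lies in $W_v$.
2. There is a set of at most $H$ values of the tuple, of total probability at least $p>0$, none of which has an entry in $W_u$.

Then for every $n\ge2$ there is a code of size $|\mathcal U|$ and length at most $r\lceil(n+H)/p\rceil$.

*Proof.* Put $N=\lceil(n+H)/p\rceil$. For each $i$ and each $\omega\in\Omega_i$, create $\lfloor N\mu_i(\omega)\rfloor$ time steps of *type* $\omega$. This gives at most $rN$ steps, which we order arbitrarily.

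Fix $u$. For each value in condition 2, of probability $\nu$ say, form $\lfloor N\nu\rfloor$ *blocks*. Each block consists of one step of each of the $r$ types in that value. All these blocks can be chosen disjoint, because the total demand for a type $\omega\in\Omega_i$ is an integer not exceeding $N\mu_i(\omega)$. There are at least $Np-H\ge n$ blocks, and we keep $n$ of them.

The schedule $x^u$ visits label $\ell$ at all steps of the $\ell$-th block, and visits label $n$ at all remaining steps. In particular, it is at label $n$ at every step whose type lies in $W_u$.

Let $v\ne u$. By condition 1, each block of $u$ contains a step at which $x^v$ is at label $n$. Choosing one such step from each block gives the code property. It also shows that $x^u\ne x^v$. ∎

**Lemma 6.** For even $k$ and $0<\eta<1$, there is a set $\mathcal U\subseteq\{\pm1\}^k$ of size at least $\frac12e^{\eta^2k/4}$ whose members have coordinate sum zero and satisfy $|\langle u,v\rangle|\le\eta k$ for $u\ne v$.

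*Proof.* Greedily choose vectors $a\in\{\pm1\}^{k/2}$ whose pairwise inner products have absolute value at most $\eta k/2$. By Hoeffding's inequality, each choice excludes at most a fraction $2e^{-\eta^2k/4}$ of all vectors. Take the vectors $(a,-a)$. ∎

For $u\in\mathcal U$, put $\hat u=(u+\mathbf 1)/2\in\{0,1\}^k$. Then
$$\langle u,\hat u\rangle=k/2,\qquad|\langle v,\hat u\rangle|\le\eta k/2\quad(v\in\mathcal U,\ v\ne u).\tag{1}$$

**Proof of Theorem 1(b).** Put $\eta=\varepsilon/20$. Let $k$ be the largest even integer with $k^k\le\sqrt n$, so that $k=\Theta(\log n/\log\log n)$. Take $\mathcal U$ from Lemma 6.

For $i=0,1$, let $\Omega_i=\{i\}\times\mathbb Z_k^k$ with the uniform measure. Define
$$\theta_v(i,g)=\frac{\langle v,g\rangle}k+\frac i2\in\mathbb R/\mathbb Z,\qquad W_v=\theta_v^{-1}\big([0,\tfrac12+\eta]\big).$$
The tuple of $u$ is $\omega_0=(0,g)$, $\omega_1=(1,g-\hat u)$, where $g$ is uniform.

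If $v\ne u$, then by (1), $\theta_v(\omega_1)$ is within $\eta/2$ of $\theta_v(\omega_0)+\frac12$. One of $\theta_v(\omega_0)$ and $\theta_v(\omega_0)+\frac12$ lies in $[\frac\eta2,\frac12+\frac\eta2]$. So condition 1 holds.

Also by (1), $\theta_u(\omega_1)=\theta_u(\omega_0)$, and this value is uniform on the multiples of $1/k$. So condition 2 holds with $p=\frac12-\eta-\frac1k$ and $H=k^k\le\sqrt n$.

Lemma 5 gives a code of size at least $\frac12e^{\eta^2k/4}$ and length at most $(4/(1-2\eta)+o(1))n\le(4+\varepsilon)n$. ∎

## 3. Polynomial-size codes: proof of Theorem 1(a)

The last proof loses a factor $\log\log n$ because each of the $k$ coordinates of $g$ takes $k$ values. We now let each coordinate take a bounded number of values, and we shift $g$ by a random integer approximation $z$ of a small multiple of $\hat u$.

This approximation will be poor in the direction of some $v\in\mathcal U$. To repair this, we split the error into three shares, one for each step of a block, so that the law of each share does not depend on $u$. If the error is large in direction $v$, then so is one of the shares. Schedule $v$ simply waits at every step whose share is large in its direction.

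### The shares

Let $\Pr(J=j)=2^{-j-1}$ for $j\ge0$, so that $J$ has mean $1$ and variance $2$. Let $B$ be an independent fair bit. Following [PRWW, §2], put
$$A^0=(2^J,\,2^J,\,-2^{J+1}),\qquad
A^1=\begin{cases}(1,\,2^{J+1},\,-2^{J+1})&\text{if }B=0,\\(2^{J+1},\,1,\,-2^{J+1})&\text{if }B=1.\end{cases}$$
The entries of $A^b$ sum to $b$. The two triples have the same marginals: their third entries agree, and in both triples each of the first two entries equals $2^j$ with probability $2^{-j-1}$.

Let $M\ge2$ be a power of two. Form $\tilde A^b$ from $A^b$ by replacing every entry of absolute value at least $M$ by $0$. Then:

- **(P1)** The entries of $\tilde A^b$ sum to $b$ modulo $M$.
- **(P2)** For $i=0,1,2$, the law $\lambda_i$ of entry $i$ has finite support and does not depend on $b$.
- **(P3)** Each $\lambda_i$ has second moment at most $\sum_{j:\,2^j<M}4^j2^{-j}<M$.

### The construction

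Put
$$\eta=\varepsilon/200,\qquad\Lambda=\lceil\eta^{-3}\rceil,\qquad L=3\Lambda,\qquad k=2\Lambda M,$$
where $M$ is the largest power of two for which $(16L)^k\le\sqrt n$. For large $n$ we have $M\ge2$ and
$$k\ge\frac{\ln n}{4\ln(16L)}.\tag{2}$$
Take $\mathcal U$ from Lemma 6.

For $i=0,1,2$, let $\mu_i$ be the law of $(i,w,g)$, where $w\sim\lambda_i^{\otimes k}$ and $g$ is independent and uniform in $\mathbb Z_L^k$. Let $\Omega_i$ be its support.

Call $(i,w,g)$ *flagged for $v$* if $|\langle v,w\rangle|>\eta k$. Define the *phase*
$$\theta_v(i,w,g)=\frac{\langle v,g\rangle}L+\frac i3\in\mathbb R/\mathbb Z,$$
and set
$$W_v=\{\omega:\ \omega\text{ is flagged for }v,\ \text{ or }\ \theta_v(\omega)\in[0,\tfrac13+10\eta]\}.$$

We now define the tuple of $u$. Independently for each $l\in[k]$, draw $(w_0(l),w_1(l),w_2(l))$ as a copy of $\tilde A^{\hat u_l}$, using random variables $J_l,B_l$. By (P1),
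$$z=(\hat u-w_0-w_1-w_2)/M$$
is an integer vector. Draw $g\in\mathbb Z_L^k$ uniformly and independently, and set
$$\omega_i=(i,\ w_i,\ g-iz)\qquad(i=0,1,2).$$
By (P2), $w_i\sim\lambda_i^{\otimes k}$. Given $w_0,w_1,w_2$, the vector $g-iz$ is uniform. Hence $\omega_i\sim\mu_i$.

Since $ML=3k/2$, for every $v\in\mathcal U$ we have
$$\theta_v(\omega_i)=\theta_v(\omega_0)+i\left(\frac13-\frac{2}{3k}\Big(\langle v,\hat u\rangle-\sum_{j=0}^2\langle v,w_j\rangle\Big)\right).\tag{3}$$

### Condition 1 of Lemma 5

Let $v\ne u$. If some $\omega_i$ is flagged for $v$, then it lies in $W_v$.

Otherwise, (1) and (3) show that the distance from $\theta_v(\omega_i)$ to $\theta_v(\omega_0)+i/3$ is at most
$$2\cdot\tfrac23\left(\tfrac\eta2+3\eta\right)<5\eta.$$
One of the three points $\theta_v(\omega_0)+i/3$ lies in $[5\eta,\frac13+5\eta]$. For that $i$ we have $\omega_i\in W_v$.

### Condition 2 of Lemma 5

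Consider three bad events.

- *Some $\omega_i$ is flagged for $u$.* The coordinates of $w_i$ are independent and identically distributed, and those of $u$ sum to zero. So $\langle u,w_i\rangle$ has mean zero, and by (P3) it has variance at most $kM$. By Chebyshev's inequality, this event has probability at most $3M/(\eta^2k)=3/(2\Lambda\eta^2)\le3\eta/2$.
- *$\theta_u(\omega_0)\in[-4\eta,\frac13+14\eta]$.* This phase is uniform on the multiples of $1/L$. So the event has probability at most $\frac13+18\eta+1/L$.
- *$\sum_lJ_l>2k$.* By Chebyshev's inequality, this has probability at most $2/k$.

We have $1/L+2/k\le\eta^3\le\eta/2$. So with probability at least $p=\frac23-20\eta$, none of the three events occurs.

In that case, (1) and (3) put all three phases $\theta_u(\omega_i)$ within $2\cdot\frac23\cdot3\eta=4\eta$ of $\theta_u(\omega_0)$. They therefore avoid $[0,\frac13+10\eta]$. No entry is flagged for $u$ either, so no $\omega_i$ lies in $W_u$.

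The tuple is determined by $(J_l)$, $(B_l)$ and $g$. The number of choices with $\sum_lJ_l\le2k$ is
$$H=\binom{3k}{k}2^kL^k\le(16L)^k\le\sqrt n.$$

### Conclusion

Lemma 5 gives a code of length at most
$$\left(\frac{9/2}{1-30\eta}+o(1)\right)n\le\left(\frac92+\varepsilon\right)n.$$
By (2), its size is at least $\frac12n^{\eta^2/(16\ln(16L))}$. Since $\ln(16L)=O(\log(2/\varepsilon))$, Theorem 1(a) follows. ∎

## 4. The barrier at 9/2: proof of Theorem 4

Let the code have length $T$. Call a label a *home* of a codeword $x$ if $x$ visits it at least $n$ times. Each codeword has at most four homes. For every other label, call the set of steps at which $x$ visits it a *block* of $x$. Let $V_x$ be the union of the blocks of $x$. The code property gives
$$\text{no block of }x\text{ is contained in }V_y\text{ when }y\ne x.\tag{4}$$
In particular, blocks are nonempty.

Let $p_t$ be the fraction of codewords $y$ with $t\in V_y$. By (4), a block $S$ of size $r$ satisfies $\sum_{t\in S}p_t\le r-1+1/s$. If $r\ge3$, the Cauchy–Schwarz inequality gives
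$$\sum_{t\in S}\frac1{p_t}\ge\frac{r^2}{r-1+1/s}\ge\frac9{2+1/s}.$$
Call a block *small* if its size is at most two. Let $\bar N$ be the average number of small blocks per codeword. Then
$$T\ge\frac1s\sum_x\sum_{t\in V_x}\frac1{p_t}\ge(n-4-\bar N)\,\frac9{2+1/s}.$$
If $\bar N<\varepsilon n/10$, the right side is at least
$$\tfrac92n\left(1-\tfrac4n-\tfrac\varepsilon{10}-\tfrac1{2s}\right)>\left(\tfrac92-\varepsilon\right)n,$$
a contradiction. So $\bar N\ge\varepsilon n/10$. Each codeword has at most $n$ blocks, so at least $\varepsilon s/20$ codewords have at least $m=\lceil\varepsilon n/20\rceil$ small blocks.

Form a bipartite graph on two copies of $[T]$. For each such codeword, take $m$ of its small blocks $S$ and add the edges $(\min S,\max S)$. These edges form a matching. By (4), no edge of one matching has both ends covered by another matching. Hence the matchings are edge-disjoint and induced. ∎

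## 5. Polynomial decay is optimal: proof of Theorem 2

Fix $\alpha\ge4$ and schedules $x,y$ of length $T\le\alpha n$. Call a label *heavy* for a schedule if the schedule visits it more than $n/4$ times, and *light* otherwise. Each schedule has at most $4\alpha$ heavy labels. Call the pairs $(x_t,y_t)$ *tested*.

A *placement* is a partial matching between the two label sets that pairs every heavy label of either schedule with a light label of the other, and has no further pairs. It is *safe* if it contains no tested pair. A permutation extends at most one placement.

**Lemma 7.** For large $n$, conditional on $\pi$ extending a given safe placement, the players fail to meet with probability at least $e^{-3\alpha}$.

*Proof.* The rest of $\pi$ is a uniform bijection between two sets of $n'\ge n-8\alpha$ light labels. Each of these labels lies in at most $n/4$ tested pairs. We forbid the tested pairs among them one at a time, using a standard switching argument.

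Let $Z$ be the set of pairs forbidden so far, and let $(i,j)$ be the next pair. Let $\mathcal A$ be the set of bijections avoiding $Z$, and let $\mathcal A^*$ consist of those members with $\pi(j)=i$.

For $\pi\in\mathcal A^*$, at least $n'-n/2$ labels $j'$ satisfy $(i,j')\notin Z$ and $(\pi(j'),j)\notin Z$. Exchanging the values at $j$ and $j'$ gives a member of $\mathcal A$. That member determines $j'$, as the preimage of $i$, and hence determines $\pi$. So $|\mathcal A^*|/|\mathcal A|\le1/(n/2-8\alpha)$.

The probability of avoiding all tested pairs is therefore at least $\big(1-\frac1{n/2-8\alpha}\big)^{\alpha n}$, which tends to $e^{-2\alpha}$. ∎

**Proof of Theorem 2.** Put $h=\lfloor4\alpha\rfloor$. Every schedule has at least $n/2$ labels that it visits at most $2\alpha$ times. Fix $h$ such labels for each schedule. Define the *signature* of the schedule to be the ordered list of their sets of visiting times.

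There are at most $(T+1)^{8\alpha^2}$ signatures. So two independent schedules have the same signature with probability at least $(T+1)^{-8\alpha^2}$.

When they do, each chosen label is tested only against the corresponding chosen label of the other schedule. Pairing the heavy labels of each schedule with distinct chosen labels of the other thus gives a safe placement. The permutation $\pi$ extends it with probability at least $n^{-8\alpha}$. By Lemma 7, for large $n$,
$$F_n(\alpha n)\ge e^{-3\alpha}n^{-8\alpha}(\alpha n+1)^{-8\alpha^2}\ge n^{-11\alpha^2}.$$
With Theorem 1(a), this gives $F_n(\alpha n)=n^{-\Theta(1)}$ for $\alpha>9/2$.

Now consider a code of length at most $\alpha n$. Each codeword has a label that it visits at most $\alpha$ times. If two codewords had the same set of visiting times for such a label, the code property would fail, because $\alpha<n$. So the code has size at most $(\alpha n+1)^\alpha\le n^{2\alpha}$.

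Conversely, Theorem 1(a) gives a code of length at most $5n$ and polynomial size. All concatenations of $\lfloor\alpha/5\rfloor$ of its codewords form a code, since two distinct concatenations differ in some component. For $\alpha\ge5$ this code has size at least $n^{c\alpha}$. ∎

## 6. The upper bound in Theorem 3

We run many short independent copies of the cube code of [DHMR] on disjoint sets of labels. Failure then requires two unlikely events, one for each player's waiting location.

Put
$$d=\lfloor\log_2(n/\log_2^2n)\rfloor,\qquad G=2^{d-2},\qquad N=\lfloor T/2^d\rfloor.$$
Then $T/4-G\le NG\le n$. Fix $N$ disjoint groups of $G$ labels. Give each group its own $2^d$ steps, indexed by $\{0,1\}^d$.

Independently for each group, a player chooses a uniform $i\in[d]$. She pairs the group's steps $t$ having $t_i=1$ by complementing all the other coordinates. She assigns the $G$ pairs bijectively to the labels of the group, and visits each label at both steps of its pair. At all other steps she waits at label $n$.

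Suppose the players choose $i\ne j$ for some group. Each pair of the first player contains a step with $t_j=0$, and symmetrically for the second player. So each player visits her whole group while the other waits.

Let $U$ be the set of labels that lie in no group, or in a group for which the two choices agree. If $\pi(n)=n$ the players meet, since there is a step at which both wait. Otherwise, failure requires both $\pi(n)\in U$ and $\pi^{-1}(n)\in U$. For $a,b\ne n$,
$$\Pr\big(\pi(n)=a,\ \pi(b)=n\big)=\frac1{n(n-1)}.$$
Hence the failure probability is at most $\mathbb E|U|^2/(n(n-1))$.

The size $|U|$ is distributed as $n-NG+G\cdot\mathrm{Bin}(N,1/d)$. Its mean is at most $\delta n/4+G+n/d$, and its variance is at most $Gn/d$. Therefore
$$\frac{(\mathbb E|U|^2)^{1/2}}n\le\frac\delta4+\frac Gn+\frac1d+\sqrt{\frac G{nd}}=\frac\delta4+\frac{1+o(1)}{\log_2n}.$$
The remaining factor $n/(n-1)$ is absorbed in the $o(1)$ term. ∎

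## 7. The lower bound in Theorem 3

Since $F_n$ is nonincreasing and $\delta\le4$, it suffices to treat $\delta\le1$. Then $3n\le T\le4n$. By increasing $C$, we may assume that $n$ is large. All implied constants in this section are absolute, and we use the terminology of Section 5 with $\alpha=4$.

### A bound for a fixed pair of schedules

Let $W_x$ be the set of steps at which $x$ is at a heavy label. Let $\xi_x(t)=1$ on $W_x$ and $\xi_x(t)=-1$ elsewhere. Put
$$a_x=\frac1T\sum_t\xi_x(t),\qquad K(x,y)=\frac1T\sum_t\xi_x(t)\xi_y(t),\qquad D(x,y)=1-\frac{|W_y\setminus W_x|}n.$$
Expanding $|W_y\setminus W_x|=\frac14\sum_t(1+\xi_y(t))(1-\xi_x(t))$ gives
$$D(x,y)=\frac\delta4+\frac T{4n}\big(K(x,y)+a_x-a_y\big).\tag{5}$$

For each heavy label $j$ of $y$, let $b_j$ be the number of light labels of $x$ tested against $j$. Put
$$\beta_j=\frac{b_j+32}n,\qquad\rho(x,y)=\prod_j(1-\beta_j)^+.$$
Reveal, one at a time, the partners under $\pi$ of the heavy labels of $y$, and then those of the heavy labels of $x$. Each schedule has at most $16$ heavy labels. So when $j$ is treated, at least $n-b_j-32$ possible partners are light, unused, and untested against $j$. The same holds with the roles exchanged. Thus $\pi$ extends a safe placement with probability at least $\rho(x,y)\rho(y,x)$, and Lemma 7 gives
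$$\Pr(\text{failure}\mid x,y)\ge e^{-12}\rho(x,y)\rho(y,x).\tag{6}$$

Since $\sum_jb_j\le|W_y\setminus W_x|$, we have $\sum_j\beta_j\le1-D(x,y)+512/n$. Hence
$$\rho(x,y)\ge1-\sum_j\beta_j\ge D(x,y)-\frac{512}n.\tag{7}$$

Let $S_\ell=S_\ell(x)$ be the set of steps at which $x$ visits $\ell$ if $\ell$ is light for $x$, and let $S_\ell=\emptyset$ if $\ell$ is heavy. Let $\gamma(x,y)$ be the fraction of labels $\ell\in[n]$ with $S_\ell\cap W_y=\emptyset$. We claim that
$$D(x,y)\ge-\tfrac18\quad\Longrightarrow\quad\gamma(x,y)\le e^3\rho(x,y)+\frac{32}n.\tag{8}$$
If $y$ has no heavy label, then $\rho(x,y)=1$ and the claim is trivial. Otherwise, let $\beta_1$ be the largest of the $\beta_j$. For large $n$ we have $\sum_j\beta_j\le5/4$, so every other $\beta_j$ is at most $5/8$. Since $1-\beta\ge e^{-2\beta}$ on $[0,5/8]$, we get $\rho(x,y)\ge e^{-3}(1-\beta_1)^+$. Also $\gamma(x,y)\le1-b_1/n=1-\beta_1+32/n$. This proves (8).

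### A stability lemma

The next lemma is the main step. If all schedules of a nearly successful strategy wait for about the same time, then that time is close to $T/2$, with an error linear in the square root of the failure bound.

**Lemma 8.** There is an absolute constant $C_0$ with the following property. Let $\sigma\ge1/n$. Suppose a symmetric strategy fails with probability at most $\sigma^2$, and $|a_x-a_y|\le\sigma$ for all $x,y$ in its support. Then $\delta\le C_0\sigma$, and $|a_x|\le C_0\sigma$ throughout the support.

*Proof.* Since $\delta\le1$ and $|a_x|\le1$, we may assume that $\sigma$ is below a small absolute constant.

*Step 1: typical schedules are nearly uncorrelated.* Let $\rho_*=\min(\rho(x,y),\rho(y,x))$. By (6), $\mathbb E\rho_*^2\le e^{12}\sigma^2$, so $\mathbb E\rho_*=O(\sigma)$. Applying (5) and (7) in both orders gives
$$\frac\delta4+\frac T{4n}K(x,y)\le\rho_*+513\sigma.\tag{9}$$
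Since $x$ and $y$ are independent with the same law, $\mathbb EK=\frac1T\sum_t(\mathbb E\xi_x(t))^2\ge0$. Taking expectations in (9) gives $\delta=O(\sigma)$.

Inequality (9) also gives $\mathbb EK^+=O(\sigma)$. Hence
$$\mathbb E|K|=2\,\mathbb EK^+-\mathbb EK=O(\sigma).\tag{10}$$

*Step 2: some schedule has almost every label covered exactly once by many others.* By Markov's inequality, there is a constant $C_1$ such that $\rho_*+|K|\le C_1\sigma$ with probability at least $1/2$. By symmetry, $\rho(x,y)+|K(x,y)|\le C_1\sigma$ with probability at least $1/4$. So we can fix $x$ in the support such that
$$\mathcal B=\{y\text{ in the support}:\ \rho(x,y)+|K(x,y)|\le C_1\sigma\}$$
has probability at least $1/4$.

For $y\in\mathcal B$, (5) gives $|D(x,y)|=O(\sigma)$, and then (8) gives $\gamma(x,y)=O(\sigma)$. The sets $S_\ell$ are disjoint and cover the complement of $W_x$. Therefore
$$\sum_{\ell=1}^n\big||S_\ell\cap W_y|-1\big|=|W_y\setminus W_x|-n+2\gamma(x,y)n=O(\sigma n).\tag{11}$$

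*Step 3: this schedule visits almost every label exactly twice.* Let $m(t)=\mathbb E[\xi_y(t)\mid y\in\mathcal B]$. For independent $y,y'$, (10) gives
$$\frac1T\sum_tm(t)^2=\mathbb E[K(y,y')\mid y,y'\in\mathcal B]\le16\,\mathbb E|K|=O(\sigma).\tag{12}$$
Put
$$r_\ell=|S_\ell|,\qquad q_\ell=\sum_{t\in S_\ell}m(t)^2,\qquad e_\ell=\Big|r_\ell-2+\sum_{t\in S_\ell}m(t)\Big|.$$
By (12), $\sum_\ell q_\ell=O(\sigma n)$. Moreover,
$$e_\ell=2\,\Big|\mathbb E\big[\,|S_\ell\cap W_y|-1\ \big|\ y\in\mathcal B\big]\Big|,$$
so (11) gives $\sum_\ell e_\ell=O(\sigma n)$.

Every nonnegative integer $r\ne2$ satisfies $r\le3|r-2|$. So if $r_\ell\ne2$, the Cauchy–Schwarz and AM–GM inequalities give
$$|r_\ell-2|\le e_\ell+\sqrt{r_\ell q_\ell}\le e_\ell+\tfrac12|r_\ell-2|+\tfrac32q_\ell.$$
Hence $|r_\ell-2|\le2e_\ell+3q_\ell$ for every $\ell$. Summing over $\ell$,
$$\frac T2(1-a_x)=\sum_\ell r_\ell=2n+O(\sigma n).$$
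By Step 1, $T/2=2n-O(\sigma n)$, so $|a_x|=O(\sigma)$. Every other $a_y$ in the support is within $\sigma$ of $a_x$. ∎

### Completion of the proof

Fix an integer $Q>2C_0$ and suppose $\delta\ge Q/n$. Partition the real line into the regions
$$R_0=\{a:|a|\le\delta\},\qquad R_j=\{a:2^{j-1}\delta<|a|\le2^j\delta\}\quad(j\ge1).$$
Cut each $R_j$ into $2Q$ intervals $I$, each of length at most $\sigma_I:=2^j\delta/Q$. Note that $\sigma_I\ge1/n$.

Take any symmetric strategy, and let $p_I=\Pr(a_x\in I)$. If $p_I>0$, the strategy conditioned on $a_x\in I$ fails with probability greater than $\sigma_I^2$. Indeed, otherwise Lemma 8 would give $\delta\le C_0\delta/Q<\delta$ when $j=0$, or $|a_x|\le C_02^j\delta/Q<2^{j-1}\delta$ when $j\ge1$. Both are impossible.

Both players land in $I$ with probability $p_I^2$. Since $\sum_Ip_I=1$, the Cauchy–Schwarz inequality shows that the failure probability is at least
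$$\sum_Ip_I^2\sigma_I^2\ \ge\ \Big(\sum_I\sigma_I^{-2}\Big)^{-1}=\Big(\frac{2Q^3}{\delta^2}\sum_{j\ge0}4^{-j}\Big)^{-1}=\frac{3\delta^2}{8Q^3}.$$
This completes the proof of Theorem 3. ∎

## 8. Open questions

1. Is $F_n(4n)=\Theta(1/\log^2n)$? Our lower bound matches the upper bound only for $\delta=\Omega(1/\log n)$.
2. Is $F_n(\alpha n)$ polynomially small for $4<\alpha\le9/2$? The barrier in Theorem 4 concerns codes, not arbitrary strategies.
3. For large $\alpha$, the exponent of $1/F_n(\alpha n)$ lies between $c\alpha$ and $11\alpha^2$. What is its true order?
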